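\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{subproof}{\begin{list}{}{\leftmargin10pt\topsep0pt}\item[]\begin{proof}}{\end{proof}\end{list}}

\DeclareMathOperator{\GF}{GF}
\newcommand{\delete}{\backslash}
\newcommand{\unit}{\mathbf{e}}

\begin{document}
\title{Intertwining linkages:\\ large excluded minors for every finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be a large prime power. We prove that some excluded minor for $\GF(q)$-representability contains a grid of side $2^{\Omega(q^{1/4}/\log q)}$. So the bound in Rota's Conjecture is at least exponential in a power of $q$, whatever the characteristic of the field.

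The excluded minors are intertwines. They come from a result on graphs, proved using small cancellation theory: a planar graph with a unique, spanning linkage can have exponential tree-width even when the paths carry only two commodities.
\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{excluded minor} for a field $\mathbb F$ is a matroid that is not $\mathbb F$-representable, although all of its proper minors are. Rota \cite{Rota} conjectured that a finite field has only finitely many excluded minors. Equivalently:

\begin{conjecture}\label{con:rota}
For each prime power $q$ there is a number $c(q)$ such that every excluded minor for $\GF(q)$ has at most $c(q)$ elements.
\end{conjecture}

Geelen, Gerards, and Whittle \cite{GGW14} have announced a proof. This leaves the question of how complicated the excluded minors are. For fixed $q$, only finitely many have a given branch-width \cite{GW02}, and none contains a large projective geometry \cite{GGW06} or a long sequence of nested separations of bounded order \cite{BG16}. In the other direction, Oxley, Semple, and Vertigan \cite{OSV00} constructed at least $2^{q-4}$ excluded minors, but these have only $q+2$ elements each. We have found no superpolynomial lower bound on $c(q)$ in the literature. Here we prove an exponential one that holds for all finite fields.

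\begin{theorem}\label{thm:main}
For some $\varepsilon>0$ and every sufficiently large prime power $q$, there is an excluded minor for $\GF(q)$ with a minor isomorphic to the cycle matroid of the $t\times t$ grid, where
\[
t=\big\lceil 2^{\,\varepsilon q^{1/4}/\log q}\big\rceil .
\]
\end{theorem}

Such a matroid has branch-width at least $t$ (see \cite{RSX,HM07}). For the fields $\GF(2^m)$ this is doubly exponential in $m$.

Our examples are \emph{intertwines}: they are large because they contain two prescribed structures, and every step towards a smaller minor destroys one of the two. Huynh and van Zwam \cite{HvZ14} showed that this cannot go far when both structures are connectivities. For representable matroids they obtained a bound that does not depend on the field, and Chen and Whittle \cite{CW14} removed the assumption of representability. Huynh and van Zwam also intertwined a connectivity with a minor, and for a fixed connectivity and a minor of fixed size their bound is polynomial in $q$. The first part of our next result shows that two minors behave differently. As in \cite{HvZ14}, these minors are labeled.

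\begin{theorem}\label{thm:intertwine}
Let $q$ and $t$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item There is a $\GF(q)$-representable matroid with at least $t$ elements that has two three-element minors $N_1$ and $N_2$, while none of its proper minors has both.
\item There is a $\GF(q)$-representable matroid with a $t\times t$ grid minor that has a circuit-hyperplane whose relaxation is $\GF(q)$-representable.
\end{enumerate}
\end{theorem}

The second part concerns a statement that is central to the announced proof of Conjecture \ref{con:rota}, namely that matroids with such a circuit-hyperplane have branch-width bounded in terms of $q$ (see Geelen and Hoersch \cite{GH18}).

Both theorems come from a result on graphs. Let $S_a,T_a,S_b,T_b$ be disjoint sets of vertices with $|S_a|=|T_a|$ and $|S_b|=|T_b|$. These vertices are the \emph{terminals}. Those in $S_x$ are the \emph{sources} of \emph{commodity} $x$, and those in $T_x$ are its \emph{sinks}. A \emph{linkage} is a set of vertex-disjoint paths, consisting of $|S_x|$ paths from $S_x$ to $T_x$ for each $x\in\{a,b\}$. It is not prescribed which source is joined to which sink.

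\begin{theorem}\label{thm:vital}
For each $k\ge2$ there is a planar graph with $O(k\log k)$ terminals that contains the $2^k\times2^k$ grid and has exactly one linkage. This linkage covers every vertex.
\end{theorem}

With a single commodity, the linkage would be a solution to Menger's problem, and its uniqueness would bound the path-width by the number of paths. With any number of commodities, the tree-width is bounded by a function of the number of paths \cite{RSXXI}. For planar graphs this function is singly exponential \cite{AKKLST}, so Theorem \ref{thm:vital} is best possible up to the logarithm.

The closest earlier result is due to Adler and Krause \cite{AK19}, who obtained exponential tree-width with $k$ commodities of one path each. We use their pattern of nested arcs. However, it is essential for us that the number of commodities is bounded. Our matroids recognize a linkage by the vanishing of one determinant, to which each commodity contributes a term. With this method, $n$ paths of two commodities require a field of order about $n^4$, whereas $k$ commodities would require a field of order at least exponential in $k$. We therefore replace each path of Adler and Krause by a bundle of paths that spells a word in the letters $a$ and $b$. Small cancellation theory keeps the bundles from being confused with each other.

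Some other ideas we use are also not new. Reading a planar linkage as a word in a free group goes back to Schrijver \cite{Sch94}. The switch in Section \ref{sec:networks} is in the style of Lynch's NP-hardness proof \cite{Lyn75}. Relaxing a dependency that is forced in every representation is the idea behind the non-Pappus matroid, and Mayhew, Newman, and Whittle \cite{MNW09} used a relaxation to construct large excluded minors for infinite fields.

We prove no upper bounds, and we have no reason to think that the exponent $1/4$ is optimal.

\begin{problem}
Is the branch-width of every excluded minor for $\GF(q)$ at most $2^{q^{O(1)}}$?
\end{problem}

Section \ref{sec:prelim} lists the known results that we need. In Section \ref{sec:linkages} we prove Theorem \ref{thm:vital}, and in Section \ref{sec:networks} we intertwine two linkages of that kind. Section \ref{sec:matroids} turns the resulting graph into a matroid, and contains the proofs of Theorems \ref{thm:main} and \ref{thm:intertwine}.

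\section{Preliminaries}\label{sec:prelim}

Our matroid terminology follows Oxley \cite{Oxley}. We write $X+e$ for $X\cup\{e\}$. If $B$ is a circuit-hyperplane of a matroid $N$, then $B$ and the bases of $N$ together are the bases of a matroid, obtained by \emph{relaxing} $B$. The only set whose rank changes is $B$. The next lemma follows by comparing bases.

\begin{lemma}\label{lem:relax}
Suppose that the bases of $M_2$ are the bases of $M_1$ and one further set $B$. Let $e$ be neither a loop nor a coloop of $M_1$. If $e\in B$, then $M_1\delete e=M_2\delete e$. If $e\notin B$, then $M_1/e=M_2/e$.
\end{lemma}

We will find grids as follows.

\begin{lemma}\label{lem:grid}
Let $X_1,\dots,X_w,Y_1,\dots,Y_w$ be connected subgraphs of a planar graph $H$, such that each $X_i$ meets each $Y_j$. Suppose that no vertex lies in more than two of the $X_i$, or in more than two of the $Y_j$. If $w\ge12g$, then $H$ has a $g\times g$ grid minor.
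\end{lemma}

\begin{proof}
The subgraphs $X_i\cup Y_j$ are connected and pairwise intersecting, so they form a bramble. A set of vertices that meets all of them meets every $X_i$ or every $Y_j$, and so has size at least $6g$. Hence $H$ has tree-width at least $6g-1$ \cite{ST93}. A planar graph with no $g\times g$ grid minor has tree-width at most $6g-5$ \cite{RST94}.
\end{proof}

A \emph{word} is a finite sequence of the letters $a,a^{-1},b,b^{-1}$. It is \emph{reduced} if no two consecutive letters are mutually inverse. We write $|u|$ for the length of $u$, and $u\equiv v$ if $u$ and $v$ agree letter for letter. The following is a special case of Greendlinger's Lemma.

\begin{lemma}[{\cite[Chapter V, Theorem 4.4]{LS}}]\label{lem:greendlinger}
Let $\mathcal R$ be a set of reduced words of length $L$ that is closed under inverses and cyclic shifts. Suppose that any common prefix of two distinct members of $\mathcal R$ has length less than $L/8$. If a nonempty reduced word represents the identity in $\langle a,b\mid\mathcal R\rangle$, then it has a subword of length greater than $5L/8$ in common with some member of $\mathcal R$.
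\end{lemma}

\section{Linkages with two commodities}\label{sec:linkages}

In this section and the next we fix an integer $k\ge2$, and we set
\[
m:=\lceil\log_2k\rceil+4,\qquad L:=32(m+2),\qquad n:=kL+1 .
\]
A \emph{block} is a word $baab\,c_1\cdots c_m$ in which each $c_j$ is $ab$ or $bb$. There are $2^m\ge16k$ blocks, each of length $L/16$. Let each of $R_1,\dots,R_k$ be a concatenation of $16$ blocks, where no block is used twice. Let $R_0:=a$. Let $Z_0$ be the empty word, and define
\[
Z_{i+1}:=Z_iR_iZ_i^{-1}\qquad(0\le i\le k).
\]
In $Z_{i+1}$, single letters $a^{\pm1}$ alternate with words $R_j^{\pm1}$, where $1\le j\le i$. The latter begin and end with $b^{\pm1}$, so $Z_{i+1}$ is reduced. Also $|Z_i|+L=2^{i-1}(L+1)$ for $i\ge1$.

\begin{lemma}\label{lem:geodesic}
Let $0\le i<k$. If a word $v$ with $|v|\le|Z_{i+1}|$ is equal to $Z_{i+1}$ in the group
\[
Q_i:=\langle a,b\mid R_{i+1},\dots,R_k\rangle,
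\]
then $v\equiv Z_{i+1}$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the set of cyclic shifts of $R_{i+1}^{\pm1},\dots,R_k^{\pm1}$. A block begins and ends with $b$, and contains $aa$ only in its second and third positions. So a block, or the inverse of a block, occurs in a cyclic word $R_l^{\pm1}$ or in $Z_{i+1}$ only where the construction put it. Every subword of length $L/8$ of a member of $\mathcal R$ contains a block or the inverse of one. Since no block was used twice, we conclude that
\begin{enumerate}
\item[(a)] distinct members of $\mathcal R$ have no common prefix of length $L/8$, and
\item[(b)] $Z_{i+1}$ has no subword of length $L/8$ in common with a member of $\mathcal R$.
\end{enumerate}

It suffices to show that every shortest word $v$ that equals $Z_{i+1}$ in $Q_i$ satisfies $v\equiv Z_{i+1}$. Suppose not. Since $v$ and $Z_{i+1}$ are reduced, $Z_{i+1}v^{-1}$ reduces to a nonempty word $u_1v_1^{-1}$, where $u_1$ is a prefix of $Z_{i+1}$ and $v_1$ is a prefix of $v$. By (a) and Lemma \ref{lem:greendlinger}, this word shares a subword of length greater than $5L/8$ with a member of $\mathcal R$. By (b), fewer than $L/8$ letters of that subword lie in $u_1$. So $v$ contains more than half of a member of $\mathcal R$. Replacing this part by the inverse of the remaining part shortens $v$, a contradiction.
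\end{proof}

Next we construct a plane graph $\Gamma$. Let $Z:=Z_{k+1}$ and $W:=|Z|$. Start with the $W\times W$ grid, and label its rows from top to bottom by the letters of $Z$. We use the two factorizations
\begin{align}
Z&\equiv R_0\;R_1\,(Z_0R_0^{-1}Z_0^{-1})\;R_2\,(Z_1R_1^{-1}Z_1^{-1})\;\cdots\;R_k\,(Z_{k-1}R_{k-1}^{-1}Z_{k-1}^{-1}),\label{eq:left}\\
Z&\equiv(Z_kR_kZ_k^{-1}).\label{eq:right}
\end{align}
To the left of the grid we add the following, as directed by \eqref{eq:left}.
\begin{itemize}
\item Each row of a factor $R_i$ outside the parentheses gets a pendant source at its left end.
\item Each row of the middle factor inside a pair of parentheses gets a pendant sink at its left end.
\item Inside each pair of parentheses, and for $1\le j\le|Z_i|$, the left ends of the $j$th row from the top and the $j$th row from the bottom are joined by an edge. We call these edges \emph{arcs}, and draw them nested around the sinks.
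\end{itemize}
To the right of the grid we add sinks and arcs in the same way, as directed by \eqref{eq:right}. A terminal has commodity $x$ if its row is labeled $x^{\pm1}$. Each row now has exactly one new edge at each end. There are $n$ sources and $n$ sinks. We call them the \emph{horizontal terminals}, and a linkage for them is a \emph{horizontal linkage}.

To complete $\Gamma$, we add above and below the grid the mirror images, in the main diagonal, of what we added to the left and to the right. This defines \emph{vertical terminals} and \emph{vertical linkages}. A horizontal linkage is allowed to use the arcs above and below the grid. By symmetry, every statement about horizontal linkages has a vertical counterpart.

\begin{lemma}\label{lem:forced}
The graph $\Gamma$ has a horizontal linkage. Every horizontal linkage uses all edges to the left and right of the grid. Deleting these edges and the terminals from it leaves paths $P_1,\dots,P_W$ such that
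\begin{enumerate}
\item $P_r$ joins the two ends of row $r$, and its commodity is given by the label of that row;
\item if $|Z_{k-1}|<r\le W-|Z_k|$, then $P_r$ is contained in the grid.
\end{enumerate}
\end{lemma}

\begin{proof}
Direct the rows labeled $a$ or $b$ to the right, and the others to the left. Each arc to the left or right of the grid joins two rows with mutually inverse labels. So the rows and the edges to the left and right of the grid form disjoint paths and possibly cycles, and each path leads from a source to a sink of the same commodity. These paths form a horizontal linkage.

Now consider any horizontal linkage, with its paths directed from sources to sinks. Let $\ell$ and $\ell'$ be vertical lines just to the left and just to the right of the grid, so that each crosses one edge for each row. Everything above and below the grid is drawn between these lines. Going down either line, write $x$ when a path of commodity $x$ crosses to the right, and $x^{-1}$ when it crosses to the left. Let $U$ and $U'$ be the resulting words.

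\begin{claim}\label{cl:equal}
The words $U$ and $U'$ are equal in the free group. If both are reduced, then every part of the linkage between the lines runs from one line to the other.
\end{claim}

\begin{subproof}
There is no horizontal terminal between the lines, so these parts are disjoint curves with their ends on the lines. If some curve has both ends on the same line, then an innermost such curve accounts for two consecutive, mutually inverse letters. Cancel these letters, remove the curve, and repeat. The curves that remain join $\ell$ to $\ell'$, and they meet the two lines in the same order.
\end{subproof}

The pendant edge at each horizontal terminal is used, and an arc that is used contributes two mutually inverse letters. Hence
\[
U\equiv R_0\,R_1y_0\,R_2y_1\cdots R_ky_{k-1}\qquad\text{and}\qquad U'\equiv w_kR_kw_k^{-1},
\]
where $y_i\equiv w_iR_i^{-1}w_i^{-1}$, and each $w_i$ is a word of length at most $|Z_i|$.

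\begin{claim}\label{cl:induction}
$y_i\equiv Z_{i+1}^{-1}$ for $0\le i<k$.
\end{claim}

\begin{subproof}
Assume this holds for all smaller indices. Then
\[
U\equiv Z_{i+1}\,R_{i+1}y_i\,R_{i+2}y_{i+1}\cdots R_ky_{k-1}.
\]
In $Q_i$, the words $R_l$ and $y_l$ with $l>i$ are trivial, and so is $U'$. By Claim \ref{cl:equal}, $y_i^{-1}$ equals $Z_{i+1}$ in $Q_i$. Since $|y_i|\le2|Z_i|+|R_i|=|Z_{i+1}|$, Lemma \ref{lem:geodesic} applies.
\end{subproof}

So $U\equiv Z$. The word $U'$ equals the reduced word $Z$ in the free group and has at most $W$ letters, so $U'\equiv Z$ too. Hence all edges to the left and right of the grid are used, and (1) follows from Claim \ref{cl:equal}.

Suppose that $P_r$ uses an arc $e$ above the grid. There is a curve from $e$ to the top of the strip between $\ell$ and $\ell'$ that otherwise meets $\Gamma$ only in the arcs enclosing $e$. There are fewer than $|Z_{k-1}|$ such arcs. Each of $P_1,\dots,P_{r-1}$ must cross this curve, so $r\le|Z_{k-1}|$. Likewise, if $P_r$ uses an arc below the grid, then $r>W-|Z_k|$. This proves (2).
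\end{proof}

We call the paths in Lemma \ref{lem:forced}(2) the \emph{strands} of the linkage. Their number is
\begin{equation}\label{eq:strands}
W-|Z_k|-|Z_{k-1}|=|Z_{k-1}|+2L\ge2^{k-2}L\ge12\cdot2^k .
\end{equation}
The rows of the factor $R_k$ in \eqref{eq:right} lie in the range of Lemma \ref{lem:forced}(2), so there are strands of both commodities. Since the grid is planar, each strand of a horizontal linkage meets each strand of a vertical linkage.

\begin{proof}[Proof of Theorem \ref{thm:vital}]
Delete from $\Gamma$ everything above and below the grid. The linkage found in the first paragraph of the proof of Lemma \ref{lem:forced} survives. In any linkage of this graph, $P_1,\dots,P_W$ are disjoint paths that cross the grid from left to right. Each of them contains exactly one vertex of each column, so they are the rows. Hence the linkage is unique and covers every vertex. Finally, $W\ge2^k$ and $n=O(k\log k)$.
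\end{proof}

\section{Intertwining two linkages}\label{sec:networks}

To make a linkage visible to a determinant, we will join all paths of one commodity into a single path.

\begin{definition}\label{def:network}
A \emph{network} is a graph $G$ with three distinct vertices $s_a,s_b,z$ and two disjoint sets $J_a,J_b$ of edges, called \emph{junctions}. Each junction has a direction, and every edge incident with $z$ is a junction. The other edges are \emph{ordinary}.

A \emph{routing} is a path from $s_a$ to $s_b$ through $z$ such that, for each $x\in\{a,b\}$, its subpath from $s_x$ to $z$ traverses every junction of $J_x$ in the given direction. These two subpaths are the \emph{halves} of the routing.

A network is \emph{tight} if it has exactly two routings, both contain every vertex, and each ordinary edge lies in exactly one of them.
\end{definition}

The order in which a routing traverses the junctions is not prescribed. A \emph{minor} of a network is a network obtained by deleting and contracting ordinary edges, and deleting isolated vertices.

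\begin{lemma}\label{lem:tight}
Let $h$ be an ordinary edge of a network $G_0$. Suppose that some routing uses $h$ and some routing avoids $h$. Then $G_0$ has a tight minor in which $h$ is an edge.
\end{lemma}

\begin{proof}
Let $G$ be a minimal minor that has $h$ as an edge, and has a routing $F_1$ using $h$ and a routing $F_2$ avoiding $h$. An ordinary edge in neither routing could be deleted, and an ordinary edge in both could be contracted. So each ordinary edge lies in exactly one of $F_1$ and $F_2$. This holds for every choice of $F_1$ and $F_2$, so each determines the other, and there are no further routings.

Suppose that a vertex $v$ is not on $F_i$. Then $v\notin\{s_a,s_b,z\}$, and $v$ is not incident with a junction. By minimality $v$ is not isolated, so it is an internal vertex of the other routing. One of the two edges of that routing at $v$ differs from $h$. Contracting it preserves both routings, a contradiction.
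\end{proof}

The following theorem contains all the graph theory needed in Section \ref{sec:matroids}.

\begin{theorem}\label{thm:network}
There is a tight network with $7n$ junctions in which the graph formed by the ordinary edges has a $2^k\times2^k$ grid minor.
\end{theorem}

The idea is to attach a switch to $\Gamma$ that connects one set of terminals either to all horizontal terminals or to all vertical ones. We then pass to a minimal minor in which both positions of the switch remain feasible. The strands of the two linkages still cross in this minor.

\begin{proof}
Let $p_1,\dots,p_{2n}$ be the horizontal terminals of $\Gamma$, and let $p'_1,\dots,p'_{2n}$ be their mirror images. We use indices $i\in\mathbb Z_{8n}$, and assign commodity $a$ to the even indices and commodity $b$ to the odd ones. For each $j$, let $i_j\in\{4j-2,4j-1\}$ be the index that has the commodity of $p_j$.

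Define vertices $r_i$, called \emph{ports}, as follows: $r_{i_j}:=p_j$ and $r_{i_j+1}:=p'_j$, and all other ports are new vertices. For each $i$ add a set $D_i$ of new vertices, each adjacent to $r_i$ and $r_{i+1}$. If $i=i_j$, then $D_i$ is a single vertex, which is a source if $p_j$ is a source and a sink otherwise. For every other $i$, the set $D_i$ consists of one source and one sink. The vertices of $D_i$ have the commodity of $i$. Call this graph $H_0$. Its terminals are the vertices in the sets $D_i$, so it has $7n$ sources and $7n$ sinks.

In a linkage of $H_0$, say that $D_i$ \emph{uses} a port if some vertex of $D_i$ is next to that port on its path.

\begin{claim}\label{cl:switch}
In each linkage of $H_0$, either every $D_i$ uses only $r_i$, or every $D_i$ uses only $r_{i+1}$. In the first case the linkage contains a horizontal linkage of $\Gamma$, and in the second case a vertical one.
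\end{claim}

\begin{subproof}
Each $D_i$ uses at least one port. If two terminals are next to the same port, then they are the ends of one path, and so have the same commodity. Therefore no port $r_i$ is used by both $D_{i-1}$ and $D_i$. There are as many ports as sets $D_i$, so each $D_i$ uses exactly one port, and each port is used. This gives the two cases.

In either case, each two-element set $D_i$ is joined by a path with three vertices. Each remaining path contains only the two ports next to its ends. Removing its ends leaves a path in $\Gamma$, which joins two of the $p_j$ in the first case and two of the $p'_j$ in the second.
\end{subproof}

Take a horizontal linkage of $\Gamma$ and its mirror image. They extend to linkages of $H_0$, one for each case of Claim \ref{cl:switch}, and these two linkages pair the terminals in the same way. For each commodity $x$, list the pairs of that commodity in any order, and let $s_x$ be the first source. Add a junction from each sink to the next source, and one from the last sink to a new vertex $z$, which is the same for both commodities. Let $J_x$ be the set of these junctions.

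This gives a network $G_0$ with $7n$ junctions. Our two linkages extend to routings of $G_0$. Conversely, removing $z$ and the junctions from any routing leaves a linkage of $H_0$.

Let $h$ be an edge between $D_1$ and $r_1$. A routing uses $h$ if and only if its linkage is in the first case of Claim \ref{cl:switch}. Let $G$ be the tight minor given by Lemma \ref{lem:tight}. For a vertex $v$ of $G$, let $B_v$ be the set of vertices of $G_0$ that were contracted to form $v$. Note that $B_z=\{z\}$. By inserting contracted edges, we lift the two routings of $G$ to routings $\hat F_1$ and $\hat F_2$ of $G_0$, each of which meets each $B_v$ in the vertex set of a subpath. In particular,
\begin{equation}\label{eq:halves}
\text{no $B_v$ with $v\ne z$ meets both halves of $\hat F_1$, or both halves of $\hat F_2$.}
\end{equation}
Exactly one of the two uses $h$. So we may assume that $\hat F_1$ contains a horizontal linkage of $\Gamma$, and $\hat F_2$ a vertical one.

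\begin{claim}\label{cl:two}
Each $B_v$ meets at most two strands of each of these linkages.
\end{claim}

\begin{subproof}
The strands of the horizontal linkage are disjoint subpaths of $\hat F_1$. If $B_v$ meets three of them, then it contains all vertices of one. That strand meets vertical strands of both commodities, and these lie in different halves of $\hat F_2$. This contradicts \eqref{eq:halves}. The vertical case is symmetric.
\end{subproof}

Consider an edge between $D_i$ and a port. In one of $\hat F_1$ and $\hat F_2$, that port is used by $D_{i-1}$ or $D_{i+1}$, which has the other commodity. By \eqref{eq:halves}, the edge was not contracted. So only edges of $\Gamma$ were contracted, and what remains of $\Gamma$ in $G$ is planar. By \eqref{eq:strands} and Claim \ref{cl:two}, the images of the horizontal and vertical strands in this planar graph satisfy the hypotheses of Lemma \ref{lem:grid} with $g=2^k$.
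\end{proof}

\section{Proof of the results for finite fields}\label{sec:matroids}

In the next two lemmas, $G=(V,E)$ is a tight network with $\nu$ junctions and at least four ordinary edges, and $q>(2\nu+2)^4$ is a prime power. Let $H$ be the graph formed by the ordinary edges, and let $F_1$ and $F_2$ be the edge sets of the two routings. Let $d$ be a new element, and put $B_i:=F_i+d$.

We will represent $G$ as a gain graph, and place $d$ so that it detects exactly the two routings. Then we relax one of the two resulting circuit-hyperplanes. No representation can tell the two routings apart, so the relaxed matroid is not representable. On the other hand, deleting or contracting an ordinary edge destroys one of the routings, and this restores representability.

\begin{lemma}\label{lem:matroids}
There are $\GF(q)$-representable matroids $N$ and $N'$ on $V\cup E\cup\{d\}$ such that
\begin{enumerate}
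\item in $N$, the set $V$ is a basis, each edge forms a circuit with its two ends, $d$ is a non-loop element spanned by $\{s_a,s_b,z\}$, and $N|E(H)=M(H)$;
\item if $T\subseteq(V-z)\cup E$ and $T+z$ is a basis of $N$, then $T+d$ is dependent in $N$ if and only if $T\in\{F_1,F_2\}$;
\item the bases of $N'$ are the bases of $N$ together with $B_1$ and $B_2$;
\item $B_1$ and $B_2$ are circuit-hyperplanes of $N$, and $F_1+z$ and $F_2+z$ are bases of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega_a$ generate the multiplicative group of $\GF(q)$, and let $\omega_b:=\omega_a^{2\nu+1}$. Since $(2\nu+1)^2\le q-1$, the elements $\omega_a^i\omega_b^j$ with $|i|,|j|\le\nu$ are distinct. Let $\Omega$ consist of these elements and $0$. Then $|\Omega|^2<q$.

Put $\gamma_x:=\omega_x^{|J_x|}$ for $x\in\{a,b\}$. Choose $\mu\in\GF(q)$ different from $(\gamma_a-\gamma)/(\gamma'-\gamma_b)$ for all $\gamma,\gamma'\in\Omega$ with $\gamma'\ne\gamma_b$. Then $\mu\ne0$, and for $\gamma,\gamma'\in\Omega$ we have
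\begin{equation}\label{eq:unique}
\gamma+\mu\gamma'=\gamma_a+\mu\gamma_b\quad\Longleftrightarrow\quad(\gamma,\gamma')=(\gamma_a,\gamma_b).
\end{equation}

For $\xi\in\GF(q)$, let $N_\xi$ be the matroid represented by the following vectors in $\GF(q)^V$:
\[
\begin{array}{ll}
\unit_v\text{ (the unit vector)}&\text{for a vertex }v,\\
\unit_u-\unit_v&\text{for an ordinary edge }uv,\\
\unit_u-\omega_x\unit_v&\text{for a junction in $J_x$ directed from $u$ to $v$},\\
\unit_{s_a}+\mu\,\unit_{s_b}-\xi\,\unit_z&\text{for }d.
\end{array}
\]
Let $\xi_0:=\gamma_a+\mu\gamma_b$, and choose $\xi_1$ not of the form $\gamma+\mu\gamma'$ with $\gamma,\gamma'\in\Omega$. Put $N:=N_{\xi_0}$ and $N':=N_{\xi_1}$. Clearly (1) holds.

The \emph{gain} of a path in $G$ is the product of a factor $\omega_x$ for each junction of $J_x$ that it traverses forwards, and a factor $\omega_x^{-1}$ for each that it traverses backwards. If a path from $u$ to $v$ has gain $\gamma$, then its edges span $\unit_u-\gamma\unit_v$.

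Let $T$ be as in (2), and consider a component of the graph $(V,T\cap E)$, with vertex set $X$. The members of $T+z$ in this component form a basis of $\GF(q)^X$. So if $z\notin X$, then $T$ spans $\unit_v$ for all $v\in X$; in this case put $g_T(v):=0$. If $z\in X$, then the component is a tree; in this case let $g_T(v)$ be the gain of its path from $v$ to $z$. In both cases $g_T(v)\in\Omega$, and $T$ spans $\unit_v-g_T(v)\unit_z$. It follows that
\begin{equation}\label{eq:value}
T+d\text{ is dependent in }N_\xi\quad\Longleftrightarrow\quad\xi=g_T(s_a)+\mu\,g_T(s_b).
\end{equation}

\begin{claim}\label{cl:detect}
$g_T(s_a)+\mu\,g_T(s_b)=\xi_0$ if and only if $T\in\{F_1,F_2\}$.
\end{claim}

\begin{subproof}
The halves of a routing have gains $\gamma_a$ and $\gamma_b$, which gives one direction. Conversely, suppose that equality holds. By \eqref{eq:unique}, for each $x$ the tree containing $z$ has a path $P_x$ from $s_x$ to $z$ with gain $\gamma_x$. This path traverses all of $J_x$ forwards. So all junctions lie in the tree and point towards $z$, and neither path traverses a junction backwards. Considering the gains again, we see that $P_a$ avoids $J_b$ and $P_b$ avoids $J_a$.

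Since all edges at $z$ are junctions, $P_a$ and $P_b$ have different last edges, and so they meet only in $z$. Their union is therefore a routing. It has $|V|-1$ edges, so its edge set is $T$.
\end{subproof}

This proves (2). Now consider the determinant of any $|V|$ of our vectors. Expanding along the column of $d$, if it is present, shows that the determinant depends on $\xi$ only for sets $T+d$ with $T$ as in (2). For those sets, \eqref{eq:value} and the choice of $\xi_1$ show that $T+d$ is a basis of $N'$. This proves (3).

For (4), let $T:=F_i$. This is a spanning tree of $G$, so $T+z$ is a basis. The span of $T$ is the hyperplane
\[
\Big\{y:\sum_{v\in V}g_T(v)y_v=0\Big\}.
\]
It contains $d$. It contains no vertex, because $g_T$ is nowhere zero. An edge $uv$ outside $T$ is ordinary, and lies in the hyperplane only if $g_T(u)=g_T(v)$. That happens only if no junction lies between $u$ and $v$ on the routing. But then $uv$ can replace the part of the routing between $u$ and $v$. This produces a routing with exactly one ordinary edge outside $F_i$, which is impossible, since the only other routing has at least two such edges. So $B_i$ is a hyperplane of $N$.

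Finally, when $d$ is written in terms of $F_i$, the coefficient of each edge is, up to sign, a gain or $\mu$ times a gain. These are nonzero, so $B_i$ is a circuit.
\end{proof}

Let $M$ be the matroid obtained from $N$ by relaxing $B_2$.

\begin{lemma}\label{lem:M}
The matroid $M$ is not representable over any field. If $e$ is an ordinary edge, then $M\delete e$ and $M/e$ are $\GF(q)$-representable. If $e$ is any element outside $B_2$, then $M/e$ is $\GF(q)$-representable.
\end{lemma}

\begin{proof}
Statement (1) of Lemma \ref{lem:matroids} remains true for $M$. Suppose that $M$ has a representation over some field, and take $V$ as the standard basis. After scaling, each edge $uv$ is represented by a vector $\unit_u-\beta\unit_v$ with $\beta\ne0$. Call $\beta$ the gain of this edge from $u$ to $v$, and $\beta^{-1}$ its gain from $v$ to $u$. Each cycle of $H$ is dependent, so the product of the gains around it is $1$. We can therefore rescale the coordinates so that every ordinary edge has gain $1$.

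For $i\in\{1,2\}$, let $g_i(v)$ be the product of the gains along $F_i$ from $v$ to $z$. The span of $F_i$ is the hyperplane $\sum_vg_i(v)y_v=0$. For each $x$, both $g_1(s_x)$ and $g_2(s_x)$ equal the product of the gains of the junctions in $J_x$. Also $g_1(z)=g_2(z)=1$. The vector of $d$ is supported on $\{s_a,s_b,z\}$, so it lies in both hyperplanes or in neither. But $B_1$ is dependent in $M$, and $B_2$ is independent. This is a contradiction.

The bases of $M$ are those of $N$ and $B_2$, and the bases of $N'$ are those of $M$ and $B_1$. These matroids have no loops or coloops, so Lemma \ref{lem:relax} applies. If $e\notin B_2$, then $M/e=N/e$, and if $e\in B_2$, then $M\delete e=N\delete e$. If $e\notin B_1$, then $M/e=N'/e$, and if $e\in B_1$, then $M\delete e=N'\delete e$. An ordinary edge lies in exactly one of $B_1$ and $B_2$, and the lemma follows.
\end{proof}

We can now prove Theorem \ref{thm:main} in an explicit form.

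\begin{theorem}\label{thm:explicit}
Let $k\ge2$, and let $\nu:=224\,k(\lceil\log_2k\rceil+6)+7$. Suppose that
\[
t_k:=\Big\lfloor\frac{2^k}{\nu+2}\Big\rfloor
\]
is at least $2$. Then for every prime power $q>(2\nu+2)^4$, some excluded minor for $\GF(q)$ has a minor isomorphic to the cycle matroid of the $t_k\times t_k$ grid.
\end{theorem}

\begin{proof}
Note that $\nu=7n$. Let $G$ be the network of Theorem \ref{thm:network}, and let $H$, $N$, and $M$ be as above. By Lemma \ref{lem:M}, some minor $M':=M/C\delete D$ is an excluded minor for $\GF(q)$. By the same lemma, $C\cup D$ contains no ordinary edge, and $C\subseteq B_2$. So $C$ contains only junctions and possibly $d$, and $|C|\le\nu+1$.

Since $H$ has a $2^k\times2^k$ grid minor, it has vertex-disjoint subgraphs $H_1,\dots,H_{\nu+2}$, each with a $t_k\times t_k$ grid minor. In our representation of $N$, the edges of different $H_j$ are supported on disjoint sets of coordinates. The span of $C$ has dimension at most $\nu+1$, so for some $j$ it contains no nonzero vector spanned by $E(H_j)$. Hence
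\[
(N/C)|E(H_j)=N|E(H_j)=M(H_j).
\]
Moreover, the circuit $B_2$ of $N$ is not contained in $C\cup E(H_j)$, since it contains both ordinary edges and junctions, and the two sets are skew. So $M$ and $N$ agree on $C\cup E(H_j)$. It follows that $M'|E(H_j)=M(H_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k:=\lfloor\delta q^{1/4}/\log q\rfloor$, where $\delta>0$ is a small constant. Since $\nu=O(k\log k)$, we can choose $\delta$ so that $(2\nu+2)^4<q$ for all large $q$. For large $q$ we also have $t_k\ge2^{k/2}$, so Theorem \ref{thm:explicit} gives the result with $\varepsilon:=\delta/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intertwine}]
Take $k$, $G$, $H$, $N$, and $N'$ as in the preceding proofs, and let $h$ be an ordinary edge in $F_1$. Define
\[
N_1:=\big(N/(F_1-h)\big)\big|\{d,h,z\}\qquad\text{and}\qquad N_2:=(N/F_2)\big|\{d,h,z\}.
\]
In $N_1$, the set $\{h,z\}$ is a basis and $\{h,d\}$ is not. In $N_2$, the set $\{z\}$ is a basis and $\{d\}$ is not.

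Suppose that $N_i=N/C\delete D$, where $C$ is independent and $D$ is coindependent. If $i=1$, then Lemma \ref{lem:matroids}(2) applies to $T:=C+h$, and shows that $C+h=F_1$. If $i=2$, then it applies to $T:=C$, which avoids $h$, and shows that $C=F_2$.

Now let $e\ne h$ be an ordinary edge. Since $e$ is neither a loop nor a coloop, it follows that $N_i$ is a minor of $N/e$ only if $e\in F_i$, and a minor of $N\delete e$ only if $e\notin F_i$. As $e$ lies in exactly one of $F_1$ and $F_2$, neither $N/e$ nor $N\delete e$ has both $N_1$ and $N_2$ as minors. So a minimal minor of $N$ that has both contains all of $E(H)$, and $|E(H)|\ge t$. This proves (1).

For (2), note that $B_2$ is a circuit-hyperplane of $N\delete h$. By Lemma \ref{lem:matroids}(3), relaxing it yields $N'\delete h$. Both matroids are $\GF(q)$-representable. One of the subgraphs $H_j$ in the proof of Theorem \ref{thm:explicit} avoids $h$, so $N\delete h$ has a $t\times t$ grid minor.
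\end{proof}

\begin{thebibliography}{99}

\bibitem{AKKLST}
I.~Adler, S.~G. Kolliopoulos, P.~K. Krause, D.~Lokshtanov, S.~Saurabh, and D.~M. Thilikos.
Irrelevant vertices for the planar disjoint paths problem.
{\em J. Combin. Theory Ser. B}, 122, 2017.

\bibitem{AK19}
I.~Adler and P.~K. Krause.
A lower bound on the tree-width of graphs with irrelevant vertices.
{\em J. Combin. Theory Ser. B}, 137, 2019. See also arXiv:1011.2136.

\bibitem{BG16}
S.~Ben-David and J.~Geelen.
On Rota's conjecture and nested separations in matroids.
{\em J. Combin. Theory Ser. B}, 116, 2016.

\bibitem{CW14}
R.~Chen and G.~Whittle.
Intertwining connectivity in matroids.
{\em SIAM J. Discrete Math.}, 28, 2014.

\bibitem{GGW06}
J.~Geelen, B.~Gerards, and G.~Whittle.
On Rota's conjecture and excluded minors containing large projective geometries.
{\em J. Combin. Theory Ser. B}, 96, 2006.

\bibitem{GGW14}
J.~Geelen, B.~Gerards, and G.~Whittle.
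Solving Rota's conjecture.
{\em Notices Amer. Math. Soc.}, 61, 2014.

\bibitem{GH18}
J.~Geelen and F.~Hoersch.
Matroid fragility and relaxations of circuit hyperplanes.
arXiv:1805.03263, 2018.

\bibitem{GW02}
J.~Geelen and G.~Whittle.
Branch-width and Rota's conjecture.
{\em J. Combin. Theory Ser. B}, 86, 2002.

\bibitem{HM07}
I.~V. Hicks and N.~B. McMurray, Jr.
The branchwidth of graphs and their cycle matroids.
{\em J. Combin. Theory Ser. B}, 97, 2007.

\bibitem{HvZ14}
T.~Huynh and S.~H.~M. van Zwam.
Intertwining connectivities in representable matroids.
{\em SIAM J. Discrete Math.}, 28, 2014.

\bibitem{Lyn75}
J.~F. Lynch.
The equivalence of theorem proving and the interconnection problem.
{\em ACM SIGDA Newsletter}, 5, 1975.

\bibitem{LS}
R.~C. Lyndon and P.~E. Schupp.
{\em Combinatorial Group Theory}.
Springer, 1977.

\bibitem{MNW09}
D.~Mayhew, M.~Newman, and G.~Whittle.
On excluded minors for real-representability.
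{\em J. Combin. Theory Ser. B}, 99, 2009.

\bibitem{Oxley}
J.~Oxley.
{\em Matroid Theory}, second edition.
Oxford University Press, 2011.

\bibitem{OSV00}
J.~Oxley, C.~Semple, and D.~Vertigan.
Generalized $\Delta$--$Y$ exchange and $k$-regular matroids.
{\em J. Combin. Theory Ser. B}, 79, 2000.

\bibitem{RSX}
N.~Robertson and P.~D. Seymour.
Graph minors. X. Obstructions to tree-decomposition.
{\em J. Combin. Theory Ser. B}, 52, 1991.

\bibitem{RSXXI}
N.~Robertson and P.~D. Seymour.
Graph minors. XXI. Graphs with unique linkages.
{\em J. Combin. Theory Ser. B}, 99, 2009.

\bibitem{RST94}
N.~Robertson, P.~D. Seymour, and R.~Thomas.
Quickly excluding a planar graph.
{\em J. Combin. Theory Ser. B}, 62, 1994.

\bibitem{Rota}
G.-C. Rota.
Combinatorial theory, old and new.
In {\em Actes du Congr\`es International des Math\'ematiciens (Nice, 1970)}, Tome 3. Gauthier-Villars, 1971.

\bibitem{Sch94}
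A.~Schrijver.
Finding $k$ disjoint paths in a directed planar graph.
{\em SIAM J. Comput.}, 23, 1994.

\bibitem{ST93}
P.~D. Seymour and R.~Thomas.
Graph searching and a min-max theorem for tree-width.
{\em J. Combin. Theory Ser. B}, 58, 1993.

\end{thebibliography}

\end{document}
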